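\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{nb}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\semi}{\mathrm{sf}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\hol}{hol}

\begin{document}

\title[The Ooguri-Vafa metric, a residue and wall-crossing]
{The Ooguri-Vafa metric, a twistor residue and wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan showed that the jumps of the Gaiotto-Moore-Neitzke coordinates
on the Ooguri-Vafa space are the wall-crossing formulas of its
instanton-corrected SYZ mirror. We give a short proof based on one
identity, the residue of the twistor family of holomorphic two-forms.
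The special Lagrangian fibration, the mirror coordinates and the
walls are all read off from this identity, and no explicit formula
for the metric is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this note is to give a simple reason why two sets of
formulas attached to the Ooguri-Vafa metric \cite{OV96} coincide.

The first set is due to Gaiotto, Moore and Neitzke \cite{GMN08}. They
describe the metric by holomorphic Darboux coordinates depending on a
twistor parameter, and one of these coordinates jumps when the
parameter crosses a so-called BPS ray. The second set comes from SYZ
mirror symmetry \cite{SYZ96}. There the charts of a dual torus
fibration are reglued along walls in the base, over which the fibers
bound holomorphic discs. Such gluings go back to Kontsevich-Soibelman
\cite{KS04} and Gross-Siebert \cite{GS07}, and Auroux
\cite{Auroux07}, \cite{Auroux09} related them to discs in explicit
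examples. The theorem that the two sets of formulas are equivalent is
due to Chan \cite{Chan10}. An analogue for Hitchin moduli spaces was
studied by Lu \cite{Lu10}.

Chan works out the mirror side from the Gibbons-Hawking form of the
metric, by three separate arguments. The special Lagrangian fibration
comes from a moment map, symplectic reduction and a theorem of Gross.
The affine coordinates come from the Fourier-Bessel expansions of the
potential and the connection. The walls come from the maximum
principle and a description of all level sets of a holomorphic
function. We replace these three arguments by Lemma~\ref{residue},
which says that the two-form $\omega+i\im\Omega$ is, up to a constant
factor, the residue of the twistor family at the origin. The
instanton corrections enter this residue only through the
differential of a single-valued function, so they affect no period.
The real part of the identity then gives the mirror coordinates. The
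period of the same form over a holomorphic disc is real and positive,
and this is the equation of a BPS ray.

The ingredients are known; what we contribute is the shorter route.
The residue is computed in \cite[(5.17)]{GMN08} as a step in the
construction of hyperk\"ahler metrics. Chan notes, after his
computations, that the central charges are periods
\cite[Remark 3.1]{Chan10}. That a holomorphic disc fixes the phase of
its central charge is used by Lin \cite[Section 3]{Lin14}, whose
account of the Ooguri-Vafa discs \cite[Section 4.1]{Lin14} follows
the maximum principle argument. The disc we write down is the one in
\cite{Chan10}. It is an instance of the familiar holomorphic curves
over straight segments in the Gibbons-Hawking ansatz; see
Lotay-Oliveira \cite[Section 4]{LO20}.

Section~\ref{sec2} recalls the Gaiotto-Moore-Neitzke construction and
states the two facts about the Ooguri-Vafa space that we quote. Both
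are also part of the setting of \cite{Chan10}. Section~\ref{sec3}
contains the proof. We keep the conventions of \cite{Chan10}, but use
none of its results.

\section{The twistor coordinates of Gaiotto-Moore-Neitzke
\cite{GMN08}}\label{sec2}

Fix $r,\epsilon>0$. Let $B\subset\{|b|<r\}$ be an open disc about
$0\in\C$ over which the Ooguri-Vafa metric with these parameters is
defined, and put $B'=B\setminus\{0\}$. The metric lives on an
elliptic fibration $\psi:M\to B$ with fibers $M_b$. The only singular
fiber is $M_0$, a rational curve with one node $p$. The smooth fibers
have angular coordinates $\theta_e,\theta_m\in\R/2\pi\Z$, and the
\emph{central charges} are
$$Z_e=b,\qquad Z_m=\frac{1}{2\pi i}\Big(b\log\frac br-b\Big).$$
Branches of $Z_m$ and $\theta_m$ are always chosen together. A
counter-clockwise loop about $0$ takes $(Z_m,\theta_m)$ to
$(Z_m+Z_e,\theta_m+\theta_e)$.

For $\xi\in\C^*$ and $j=e,m$, the \emph{semi-flat coordinates} are
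$$\chi_j^\semi(\xi)=\exp\Big[\frac\pi\epsilon
\big(\xi^{-1}Z_j+\xi\bar Z_j\big)+i\theta_j\Big].$$
The \emph{BPS rays} of $b\in B'$ are
$l_\pm=l_\pm(b)=\{\xi\in\C^*:\mp b/\xi\in\R_{>0}\}$. The corrected
coordinates are $\chi_e=\chi_e^\semi$ and, for $\xi\notin l_\pm$,
$\chi_m=\chi_m^\semi e^F$, where
$$F(\xi)=\frac{i}{4\pi}\sum_\pm\pm\int_{l_\pm}
\log\big(1+\chi_e(\eta)^{\pm1}\big)\,
\frac{\eta+\xi}{\eta-\xi}\,\frac{d\eta}{\eta}.$$
Note that $F(\xi)$ is a single-valued function of $(b,\theta_e)$.
Keeping $b$ fixed, let a superscript $+$ (resp.\ $-$) denote the
limit at a ray as $\arg\xi$ decreases (resp.\ increases). The Plemelj
formula gives the \emph{jump formulas}
\begin{equation}\label{jump}
\begin{aligned}
(\chi_m(\xi))^-_{l_+}&=(\chi_m(\xi))^+_{l_+}\,(1+\chi_e(\xi)),\\
(\chi_m(\xi))^+_{l_-}&=(\chi_m(\xi))^-_{l_-}\,(1+\chi_e(\xi)^{-1}).
\end{aligned}
\end{equation}

We quote the following two facts, which describe the metric and the
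underlying manifold respectively.\footnote{To compare with
\cite{GMN08}, take $q=1$, $R=1/\epsilon$ and $\Lambda=r$ there, shift
$\theta_e$ by $\pi$, and multiply the holomorphic two-form by
$-4\pi^2/\epsilon$. The node then lies at $\theta_e=\pi$, but this
value will play no role.}
\begin{enumerate}
\item[(A)] (\cite[Section 4]{GMN08}.) The form
$\Omega(\xi)=d\log\chi_e(\xi)\wedge d\log\chi_m(\xi)$ extends to $M$.
It is the holomorphic symplectic form for the complex structure
$J(\xi)$ of the Ooguri-Vafa metric, and $\chi_e(\xi),\chi_m(\xi)$ are
$J(\xi)$-holomorphic where defined. If $\omega_1,\omega_2,\omega_3$
is the hyperk\"ahler triple and $\omega_+=\omega_1+i\omega_2$, then
$$\Omega(\xi)=\frac{4\pi^2}{\epsilon}
\Big[\frac i2\big(\xi^{-1}\omega_++\xi\bar\omega_+\big)-\omega_3\Big].$$
For $|\xi|=1$ the K\"ahler form of $J(\xi)$, with the same scaling,
is $\omega(\xi)=-\frac{4\pi^2}{\epsilon}\im(\xi^{-1}\omega_+)$.

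\item[(B)] (\cite[Example 2.5 and Section 3]{GW00}.) The angle
$\theta_e$ extends to $M$, and $(\psi,\theta_e):M\to B\times S^1$ is
the quotient by a circle action which translates $\theta_m$. This map
is a circle bundle away from $p$. Near $p$ it is the Hopf map
$\C^2\to\R^3$, in affine coordinates on the target.
\end{enumerate}

We shall take two kinds of limits of $F$, and the next lemma
justifies both.

\begin{lem}\label{limits}
\textup{(i)} Let $b_0\in B'$, and let $\xi\to0$ along a ray other
than $l_\pm(b_0)$. Then near $M_{b_0}$, $F(\xi)$ converges in $C^1$
to a single-valued function $F(0)$ of $(b,\theta_e)$.

\textup{(ii)} As a function of $(b,\theta_e,\xi)$, $F$ extends
continuously to the hypersurface $\{b/\xi\in\R\setminus\{0\}\}$ from
either side.
\end{lem}

\begin{proof}
We have $\log|\chi_e(\eta)|=\frac\pi\epsilon(1+|\eta|^2)\re(b/\eta)$.
So $\log(1+\chi_e(\eta)^{\pm1})$ is holomorphic in $\eta$ on the
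half-plane $\mp\re(b/\eta)>0$. On closed subsectors it decays
exponentially as $\eta\to0,\infty$, and so do its derivatives in
$(b,\theta_e)$. By Cauchy's theorem we may turn the contours
slightly, provided they do not cross $\xi$, and so make them
independent of $b$ near $b_0$. For (i), use $l_\pm(b_0)$, on which
$(\eta+\xi)/(\eta-\xi)$ stays bounded and tends to $1$. For (ii), use
$l_\pm(b_0)$ turned away from the side on which $\xi$ lies. In both
cases dominated convergence applies.
\end{proof}

\section{The residue, holomorphic discs and wall-crossing}\label{sec3}

Fix $\zeta$ with $|\zeta|=1$, and let $M(\zeta)$ denote
$(M,\omega(\zeta),\Omega(\zeta))$. Put
$$\sigma=\omega(\zeta)+i\im\Omega(\zeta),\qquad
z_j=\frac{2\pi}{\epsilon}\cdot\frac{Z_j}{-i\zeta}\quad(j=e,m).$$
Thus $\sigma$ is a smooth closed two-form on $M$, and
\begin{equation}\label{chis}
\chi_j^\semi(-i\zeta)=\exp(\re z_j+i\theta_j),\qquad
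\chi_e(\zeta)=\exp(\im z_e+i\theta_e).
\end{equation}

\begin{lem}\label{residue}
Over $B'$ we have
\begin{equation}\label{key}
\sigma=dz_e\wedge\big(d\theta_m-i\,dF(0)\big)-dz_m\wedge d\theta_e.
\end{equation}
\end{lem}

\begin{proof}
By (A),
$\sigma=\frac{4\pi^2i}{\epsilon\zeta}\,\omega_+
=\frac2\zeta\lim_{\xi\to0}\xi\,\Omega(\xi)$. Expand
$\Omega=d\log\chi_e\wedge d\log\chi_m$. The term in $\xi^{-2}$
vanishes because $dZ_e\wedge dZ_m=0$, so Lemma~\ref{limits}(i) gives
\[\lim_{\xi\to0}\xi\,\Omega(\xi)=\frac\pi\epsilon
\Big[dZ_e\wedge\big(i\,d\theta_m+dF(0)\big)
+i\,d\theta_e\wedge dZ_m\Big].\qedhere\]
\end{proof}

The functions $z_j$ are constant on the fibers, so $\sigma$ vanishes
there. In other words, \emph{$\psi$ is a special Lagrangian fibration
of $M(\zeta)$}.

We recall the definition of its semi-flat mirror. Let
$\gamma_e^*,\gamma_m^*$ be the basis of $H_1(M_b,\Z)$ dual to
$d\theta_e/2\pi,d\theta_m/2\pi$. The \emph{symplectic affine
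coordinates} $\phi_e,\phi_m$ on $B'$ are defined by
$$d\phi_j(\nu)=\frac1{2\pi}\int_{\gamma_j^*}\iota_\nu\omega(\zeta),$$
where a tangent vector $\nu$ to $B'$ is lifted arbitrarily along the
fiber. We fix the constants by requiring $\phi_j\to0$ as $b\to0$
radially. The semi-flat mirror is the space of pairs $(M_b,\nabla)$,
where $b\in B'$ and $\nabla$ is a flat $U(1)$-connection on $M_b$, up
to gauge. Write $\hol_\nabla(\gamma_j^*)=e^{-i\check\theta_j}$. The
complex coordinates of the semi-flat mirror are
$$w=\exp(\phi_m+i\check\theta_m),\qquad
u^\semi=\exp(-\phi_e-i\check\theta_e).$$
We identify this space with $\psi^{-1}(B')$ by setting
$\check\theta_m=\theta_e$ and $\check\theta_e=-\theta_m$. This is
Poincar\'e duality on each fiber, so it does not depend on the
branch.

\begin{prop}\label{coords}
We have $w=\chi_e(-i\zeta)$ and $u^\semi=\chi_m^\semi(-i\zeta)$.
\end{prop}

\begin{proof}
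Contract \eqref{key} with $\nu$ and integrate over $\gamma_j^*$. The
exact form $dF(0)$ contributes nothing, and the real parts give
$\phi_m=\re z_e$ and $\phi_e=-\re z_m$. Now use \eqref{chis}.
\end{proof}

Next we find the walls. The \emph{weight} of a disc $\varphi$ with
boundary in $M_b$ is
$\exp\big(-\frac1{2\pi}\int_\varphi\omega(\zeta)\big)
\hol_\nabla(\partial\varphi)$. Consider the two rays
\begin{equation}\label{rays}
R_\pm=\{b\in B':-i\zeta\in l_\pm(b)\}
=\{b\in B':\mp z_e(b)\in\R_{>0}\}.
\end{equation}
Explicitly, $R_\pm$ is given by $\re(\bar\zeta b)=0$ and
$\pm\im(\bar\zeta b)>0$.

\begin{prop}\label{discs}
A smooth fiber $M_b$ bounds a nonconstant $J(\zeta)$-holomorphic disc
if and only if $b\in R_+\cup R_-$. For $b\in R_\pm$, the weight of
every such disc is a positive power of $w^{\pm1}$, and the weight
$w^{\pm1}$ occurs.
\end{prop}

\begin{proof}
For any $b\in B'$, let $D_b$ be the preimage under $(\psi,\theta_e)$
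of the straight segment $[0,b]\times\{\theta_e(p)\}$. The preimage of
a ray from the origin under the Hopf map is a plane. So by (B), $D_b$
is a smooth disc, which we orient so that $\partial D_b=\gamma_m^*$.
By \eqref{key}, $\sigma$ restricts to $dz_e\wedge d\theta_m$ on
$D_b\setminus\{p\}$. Hence $\int_{D_b}\sigma=2\pi z_e(b)$.

Let $\varphi$ be any disc with boundary in $M_b$. As $\theta_e$ is
defined on all of $M$, it does not wind along $\partial\varphi$. Thus
$[\partial\varphi]=n\gamma_m^*$ for some $n\in\Z$, and the relative
class $\varphi-nD_b$ comes from $H_2(M,\Z)$. This group is generated
by the class of a fiber, since $M$ deformation retracts onto $M_0$.
As $\sigma$ vanishes on the fibers, we get
$$\int_\varphi\sigma=2\pi n\,z_e(b).$$
Taking real parts shows that $\varphi$ has weight $w^{-n}$. If
$\varphi$ is holomorphic and nonconstant, then
$\varphi^*\Omega(\zeta)=0$ and the left side is its area. Therefore
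$n\,z_e(b)\in\R_{>0}$, which means that $b\in R_\pm$ and $\mp n>0$.

Conversely, let $b\in R_\pm$. By \eqref{chis}, the holomorphic
function $\chi_e(\zeta)$ is a submersion over $B'$ and is constant on
$D_b$. So the tangent planes of $D_b$ are complex away from $p$, and
by continuity also at $p$. Uniformizing $D_b$ gives a holomorphic
disc with $|n|=1$.
\end{proof}

Thus the walls are $R_+$ and $R_-$. Following Auroux
\cite{Auroux07}, \cite{Auroux09}, the instanton-corrected mirror is
defined by regluing the semi-flat charts across each wall. The
coordinate $w$ is kept, and the other coordinate is multiplied by $1$
plus the weight of the disc of least area. Near $R_\pm$, use the same
branch on both sides. Keeping $\zeta$ fixed, let a superscript $+$
(resp.\ $-$) denote the limit at the wall as $\arg b$ increases
(resp.\ decreases). The \emph{wall-crossing formulas} are then
\begin{equation}\label{wall}
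\begin{aligned}
u^-_{R_+}&=u^+_{R_+}\,(1+w),\\
u^+_{R_-}&=u^-_{R_-}\,(1+w^{-1}).
\end{aligned}
\end{equation}
These are the formulas of \cite[Section 3]{Chan10}.
Remark~\ref{forced} shows that no other coefficients are consistent.
We can now state and prove the main result.

\begin{thm}[Chan]\label{main}
Let $|\zeta|=1$. The jump formulas \eqref{jump} at $\xi=-i\zeta$ are
equivalent to the wall-crossing formulas \eqref{wall} of the
instanton-corrected mirror of $M(\zeta)$.

More precisely, they correct the same semi-flat coordinate
$\chi_m^\semi(-i\zeta)=u^\semi$ over the same points of $B'$. If a
locally defined function $\chi(\xi)$ of $(b,\theta_e,\theta_m,\xi)$
is continuous up to the hypersurface $\{b/\xi\in\R\setminus\{0\}\}$
from either side, then $\chi$ satisfies \eqref{jump} in place of
$\chi_m$ at $\xi=-i\zeta$ if and only if $u=\chi(-i\zeta)$ satisfies
\eqref{wall}. This applies in particular to $\chi=\chi_m$.
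\end{thm}

\begin{proof}
By Proposition~\ref{coords}, the semi-flat coordinates agree and
$1+w^{\pm1}=1+\chi_e(-i\zeta)^{\pm1}$. By Proposition~\ref{discs} and
\eqref{rays}, $b$ lies on the wall with factor $1+w^{\pm1}$ exactly
when $-i\zeta\in l_\pm(b)$. In both sets of formulas, the superscript
$+$ denotes the limit as $\arg(b/\xi)$ increases, and $-$ the limit
as it decreases. So the two sets agree term by term. By
Lemma~\ref{limits}(ii), $\chi_m$ has the required continuity.
\end{proof}

Two remarks conclude the note. In both, $B_1=\{\im z_e<0\}$ and
$B_2=\{\im z_e>0\}$ are the two chambers of $B$. We fix a branch on
$B_1$ and continue it to $B_2$ through $R_+$. Continuing through
$R_-$ instead multiplies $u^\semi$ by $w$.

\begin{nb}\label{forced}
No count of discs is needed to find the coefficients in \eqref{wall}.
By Proposition~\ref{discs}, any series of the form $1$ plus a
combination of weights of holomorphic discs on $R_\pm$ is
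$f_\pm(w^{\pm1})$, where $f_\pm$ is a power series with constant term
$1$. Use these series as the factors in \eqref{wall}. The two walls
then prescribe the same gluing of the charts over $B_1$ and $B_2$
precisely when
$$f_+(w)=w\,f_-(w^{-1})$$
as formal series. This is the usual compatibility with the monodromy;
compare \cite{KS04}, \cite{GS07}. The left side has no exponent below
$0$ and the right side has none above $1$. Hence
$f_+(t)=f_-(t)=1+t$.
\end{nb}

\begin{nb}
Consider the function equal to $\chi_m(-i\zeta)$ over $B_1$ and to
$(1+w)\chi_m(-i\zeta)$ over $B_2$. By Theorem~\ref{main} and the
identity $w(1+w^{-1})=1+w$, it is continuous across both walls. By
Morera's theorem it is a single-valued $J(-i\zeta)$-holomorphic
function on $\psi^{-1}(B')$. So the $J(\zeta)$-holomorphic discs
supply exactly the factors that make the magnetic coordinate for
$J(-i\zeta)$ globally defined over $B'$.
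\end{nb}

\end{document}
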